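\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{indentfirst}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exm}[thm]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\ass}{Ass}
\DeclareMathOperator{\dstab}{dstab}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Proj}{Proj}
\def\N{\mathbb N}
\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\R{\mathbb R}
\def\PP{\mathbb P}
\def\x{\mathbf x}
\def\mi{\mathfrak m}
\def\nn{\mathfrak n}
\def\OO{\mathcal O}
\def\Ht{\widetilde H}
\newcommand{\fl}[1]{\lfloor #1\rfloor}

\begin{document}

\title[Depth Functions of Integral Closures of Powers]{Depth Functions of Integral Closures of Powers of Monomial Ideals}
\author{Claude}
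\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the function $f(n)=\depth R/\overline{I^n}$ for an arbitrary monomial ideal $I$. If $f(n)$ exceeds the limit of $f$ by $\delta$ and $n\geqslant 2\delta$, we show that $f(N)\leqslant f(n)$ is forced exactly when $n$ divides $N$ or $N\geqslant(\delta+1)n$. We also classify these functions up to a shift of the argument. They are described by one inequality, and all of them come from normal monomial ideals.
\end{abstract}

\maketitle

\section*{Introduction}

Let $I$ be a nonzero proper monomial ideal of $R=K[x_1,\ldots,x_r]$, where $K$ is a field. We write $\overline{I^n}$ for the integral closure of $I^n$ and consider the function
$$f_I(n)=\depth R/\overline{I^n},\qquad n\geqslant 1.$$
The ideal $I$ is {\it normal} if $I^n=\overline{I^n}$ for all $n$, and then $f_I$ is its usual depth function.

For ordinary powers nothing can be said beyond convergence. H\`a, Nguyen, Trung and Trung \cite{HNTT} proved that every convergent function with values in $\N$ is the depth function of a monomial ideal, which settled a conjecture of Herzog and Hibi \cite{HH}. Integral closures are more rigid. The sets $\ass(R/\overline{I^n})$ increase with $n$ by a theorem of Ratliff \cite{R}, so $f_I$ stays zero once it vanishes. Hoa and Trung \cite{HT} showed that $f_I(N)\leqslant f_I(n)$ when $n$ divides $N$, and that $f_I$ converges to $r-\ell(I)$, where $\ell(I)$ is the analytic spread. They also bounded the index $\overline{\dstab}(I)$ from which $f_I$ is constant in terms of $r$ and the degrees of the generators. For edge ideals, Mau and Trung \cite{MT} bounded this index sharply in terms of the graph. These results leave open how $f_I$ behaves before it stabilizes.

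\medskip

\noindent{\bf Problem 1}. Given $n$, for which $N$ must $f_I(N)\leqslant f_I(n)$ hold?

\medskip

\noindent{\bf Problem 2}. Which functions are of the form $f_I$?

\medskip

The analogues of these problems for symbolic powers were studied by Nguyen and Trung \cite{NT}. They proved that $\depth R/I^{(N)}\leqslant\depth R/I^{(n)}$ holds for all square-free monomial ideals exactly when $i(n-1)<N\leqslant in$ for some $i\geqslant1$. For integral closures the answer depends on the distance from the limit,
$$\delta_I(n)=f_I(n)-(r-\ell(I)).$$
Our first main result is the following.

\medskip

\noindent{\bf Theorems \ref{T1} and \ref{T4}}. {\it Let $\delta\geqslant0$ and $n,N\geqslant 1$ be integers with $n\geqslant 2\delta$. The inequality $f_I(N)\leqslant f_I(n)$ holds for all monomial ideals $I$ with $\delta_I(n)=\delta$ if and only if
$$n\mid N\quad\text{ or }\quad N\geqslant(\delta+1)n.$$
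In every other case, $f_I(N)-f_I(n)$ can be any positive integer, even for normal ideals.}

\medskip

For arbitrary $n$ the inequality holds when $N\geqslant\max\{(\delta+1)n,\delta(2\delta+1)\}$. In particular, it holds for all $N\geqslant r\max\{n,2r\}$, whatever the degrees of the generators are.

We turn to Problem 2. Call a convergent function $f$ with values in $\N$ {\it admissible} if
\begin{equation}\label{ADM}\tag{$*$}
\text{for every } n \text{ there is } j\geqslant 0 \text{ such that } f(n+1+j)\leqslant f(n)-j.
\end{equation}
Such a function may jump up by any amount, but every exponent spent above the previous level must be paid for by a later drop. Our second main result says that, up to a shift, there is no other restriction.

\medskip

\noindent{\bf Theorem \ref{T3}}. {\it Let $s\geqslant1$ and let $f\colon\{s+1,s+2,\ldots\}\to\N$ be constant for $n\geqslant 2s$. The following conditions are equivalent:
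\begin{enumerate}
\item $f$ is admissible.
\item There is a monomial ideal $I$ with $f_I(n)=f(n)$ for all $n>s$.
\item There is a normal monomial ideal $I$ with $\depth R/I^n=f(n)$ for all $n>s$.
\end{enumerate}}

\medskip

Every $f_I$ is admissible (Corollary \ref{C1}). Hence a function on the positive integers has the form $n\mapsto f_I(n+s)$, for some $I$ and some $s$, if and only if it is admissible. It also follows that
$$\overline{\dstab}(I)=\min\{n\geqslant1\mid f_I(n)=r-\ell(I)\},$$
which for edge ideals is contained in \cite[Lemma 4.1]{MT}. We do not obtain a classification without the shift, we do not know the exact range in Problem 1 when $n<2\delta$, and our examples are not square-free.

The restrictions on $f_I$ come from comparing two constructions. One is a resolution of $\overline{I^n}$ to the right by higher integral closures, in the spirit of Castelnuovo--Mumford regularity. The other is the substitution $x_i\mapsto x_i^m$, which was used to compare depths in \cite{HT,MN,NT}. We apply it to the multiplication maps between local cohomology modules.

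The examples come from toric geometry. In Theorem \ref{T2} we show that the lowest nonvanishing cohomological degree of the divisors $nL-xM$, $x\geqslant1$, on a smooth projective toric variety is the depth function of a normal monomial ideal. The link is the description of toric cohomology by differences of polytopes, due to Altmann, Buczy\'nski, Kastner and Winz \cite{ABKW}. The idea of prescribing the twists at which all cohomology vanishes is taken from the supernatural bundles of Eisenbud and Schreyer \cite{ES}.

Section 1 contains the tools that we need. In Section 2 we prove the restrictions on $f_I$. Section 3 constructs ideals from toric varieties, and Section 4 uses them to prove Theorem \ref{T3}. In the last section we show that the range in Theorem \ref{T1} is optimal.

\section{Preliminary}

Depth does not change under extension of $K$, so we assume that $K$ is algebraically closed. Homology has coefficients in $K$. We set $[r]=\{1,\ldots,r\}$ and $\mi=(x_1,\ldots,x_r)$, and we compare vectors componentwise.

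\subsection{Monomial ideals}

Let $NP(I)$ be the Newton polyhedron of $I$. For $a\in\N^r$,
\begin{equation}\label{NP}
\x^a\in\overline{I^n}\ \text{ if and only if }\ a\in nNP(I).
\end{equation}

\begin{lem}[{\cite[Lemma 1.5]{HT}}]\label{LHT}
We have $f_I(mn)\leqslant f_I(n)$ for all $m,n\geqslant1$, and $f_I(n)=r-\ell(I)$ for $n\gg0$. In particular, $\delta_I(n)\geqslant0$.
\end{lem}

For a monomial ideal $J$ and $a\in\Z^r$, put $G_a=\{j\mid a_j<0\}$ and
$$\Delta_a(J)=\{S\subseteq[r]\setminus G_a\mid \x^a\notin JR[x_j^{-1}\mid j\in S\cup G_a]\}.$$

\begin{lem}[Takayama's formula \cite{Ta}, see {\cite[Lemma 1.4]{HT}}]\label{LTa}
For all $i$ and $a$,
$$\dim_KH^i_{\mi}(R/J)_a=\dim_K\Ht_{i-|G_a|-1}(\Delta_a(J)).$$
\end{lem}

\begin{lem}[Restriction lemma \cite{GHP}]\label{LRes}
Let $c\in(\N\cup\{\infty\})^r$, and let $J_{\leqslant c}$ be generated by the monomials $\x^a\in J$ with $a\leqslant c$. The minimal free resolution of $J_{\leqslant c}$ is a subcomplex of that of $J$. Hence $\depth R/J_{\leqslant c}\geqslant\depth R/J$.
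\end{lem}

\subsection{Polytopes}

For a nonempty polytope $A\subseteq\R^k$, let $h_A(y)=\min_{p\in A}\langle p,y\rangle$. For two such polytopes, let
$$U(A,C)=\{y\in\R^k\mid h_A(y)<h_C(y)\}.$$
The symbol $\simeq$ denotes homotopy equivalence.

\begin{lem}\label{LTop} With this notation:
\begin{enumerate}
\item $U(A,C)\simeq A\setminus C$.
\item If $\pi$ is a linear map and $W\subseteq\pi(A)$, then $A\cap\pi^{-1}(W)\simeq W$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The set $\{(p,y)\in A\times\R^k\mid\langle p,y\rangle<h_C(y)\}$ is open in $A\times\R^k$. It projects onto $U(A,C)$ and, by the separation theorem, onto $A\setminus C$. Both projections have convex fibers and local sections. A partition of unity gives a global section, and the linear homotopy in the fibers shows that each projection is a homotopy equivalence.

(2) Triangulate $\pi(A)$, lift the vertices to $A$ and extend linearly. This is a continuous section of $A\to\pi(A)$, and the fibers are again convex.
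\end{proof}

\subsection{Toric varieties}

We follow \cite{CLS}. The results that we use hold in every characteristic (see \cite{D}). All divisors are torus invariant. For a $\Q$-divisor $D$, the divisor $\fl D$ is obtained by rounding down the coefficients, and we write $H^i(Y,\fl D)$ for $H^i(Y,\OO_Y(\fl D))$. The polytope of a nef $\Q$-divisor $D$ is denoted by $P_D$. We will also use that the interior of a full-dimensional rational cone contains a basis of the lattice.

The next formula is that of \cite{ABKW} (see also \cite{AP}). We include the argument because we need rational coefficients.

\begin{lem}\label{LTor}
Let $Y$ be a smooth projective toric variety of dimension $d\geqslant1$, and let $L,M$ be nef $\Q$-divisors on $Y$. Then
$$\dim_KH^i(Y,\fl{L-M})=\sum_{u\in\Z^d}\dim_K\Ht_{i-1}\big((P_M+u)\setminus P_L\big).$$
In particular, if $M$ is ample, then $H^i(Y,\fl{-M})=0$ for $i<d$.
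\end{lem}

\begin{proof}
Write $L-M=\sum a_\rho D_\rho$, and let $v_\rho$ be the primitive generator of the ray $\rho$. Regard the fan as a simplicial complex on its rays. By \cite[Theorem 9.1.3]{CLS}, the component of degree $u$ of $H^i(Y,\fl{L-M})$ is the $(i-1)$-st reduced cohomology of the induced subcomplex on the rays with $\langle u,v_\rho\rangle+\fl{a_\rho}<0$, that is, with $\langle u,v_\rho\rangle+a_\rho<0$. The function $h_{P_M+u}-h_{P_L}$ is linear on each cone and takes the value $\langle u,v_\rho\rangle+a_\rho$ at $v_\rho$. So the set $U(P_M+u,P_L)$ where it is negative is homotopy equivalent to this subcomplex. Now apply Lemma \ref{LTop}. For the last assertion, note that a $d$-dimensional polytope with at most one point removed is either contractible or homotopy equivalent to $S^{d-1}$.
\end{proof}

By the K\"unneth formula, a line bundle of degree $(e_1,\ldots,e_d)$ on $(\PP^1)^d$ has no cohomology if some $e_l$ equals $-1$. Otherwise it has exactly one nonzero cohomology group, whose index is the number of negative $e_l$.

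\section{Comparing the depths of integral closures of powers}

In this section $I$ is a nonzero proper monomial ideal with monomial generators $u_1,\ldots,u_\mu$. Note that $\depth\overline{I^n}=f_I(n)+1$.

\begin{lem}\label{L1}
For $n'>n\geqslant1$ there is a finite exact sequence of $R$-modules
$$0\to\overline{I^n}\to\big(\overline{I^{n'}}\big)^{\oplus b_0}\to\big(\overline{I^{n'+1}}\big)^{\oplus b_1}\to\big(\overline{I^{n'+2}}\big)^{\oplus b_2}\to\cdots\to0$$
in which each component of the first map is the multiplication by a product of $n'-n$ generators of $I$.
\end{lem}

\begin{proof}
Let $\mathcal R=\bigoplus_{k\geqslant0}\overline{I^k}$. It is a graded module over $S=K[T_1,\ldots,T_\mu]$, where $T_i$ acts as $u_i$ in degree one. Let $\nn=(T_1,\ldots,T_\mu)$. The radical of $\nn\mathcal R$ is $\mathcal R_+$.

The variety $X=\Proj\mathcal R$ is toric, and its fan is the normal fan of $NP(I)$, whose support $\R^r_+$ is convex. For $k\geqslant1$ the line bundle $\OO_X(k)$ is globally generated, with polyhedron $kNP(I)$. Hence $H^0(X,\OO_X(k))=\overline{I^k}$, and the higher cohomology vanishes by Demazure's theorem \cite[Theorem 9.2.3]{CLS}. This means that
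\begin{equation}\label{VAN}
H^q_{\nn}(\mathcal R)_k=0\ \text{ for all } q\geqslant0 \text{ and } k\geqslant1.
\end{equation}

Let $e=n'-n$ and let $F_\bullet$ be the minimal free resolution of $S/\nn^e$. Thus $F_0=S$ and $F_{j+1}=S(-e-j)^{b_j}$. Let $C^\bullet$ be the extended \v Cech complex of $\mathcal R$ on $T_1,\ldots,T_\mu$. By (\ref{VAN}), each complex $\Hom_S(F_j,C^\bullet)_n$ is exact, so the total complex $\Hom_S(F_\bullet,C^\bullet)_n$ is exact. On the other hand, $F_\bullet$ becomes split exact when any $T_i$ is inverted. Hence this total complex has the same cohomology as $\Hom_S(F_\bullet,\mathcal R)_n$, which is the required sequence.
\end{proof}

\begin{lem}\label{L2}
Let $m,n,n',N$ be positive integers with $mn\leqslant N\leqslant mn'$, and assume that $H^i_{\mi}(\overline{I^N})=0$. If $u$ is a product of $n'-n$ generators of $I$, then the map $H^i_{\mi}(\overline{I^n})\to H^i_{\mi}(\overline{I^{n'}})$ given by multiplication by $u$ is zero.
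\end{lem}

\begin{proof}
We can write $u^m=u'u''$ with $u'\in I^{N-mn}$ and $u''\in I^{mn'-N}$. So the multiplication $u^m\colon\overline{I^{mn}}\to\overline{I^{mn'}}$ factors through $\overline{I^N}$, and it induces zero on $H^i_{\mi}$.

For a $\Z^r$-graded module $W$, let $W^{\langle m\rangle}=\bigoplus_{a\in\Z^r}W_{ma}$, with $x_j$ acting as $x_j^m$. This functor is exact and commutes with inverting variables, hence with $H^i_{\mi}$. By (\ref{NP}), it transforms the map $u^m\colon\overline{I^{mn}}\to\overline{I^{mn'}}$ into $u\colon\overline{I^n}\to\overline{I^{n'}}$. The lemma follows.
\end{proof}

All our restrictions on $f_I$ come from the following statement.

\begin{prop}\label{P1}
Let $m,n,n',N$ be positive integers with $mn\leqslant N\leqslant mn'$. If $f_I(N)>f_I(n)$, then there is $j\geqslant1$ such that
$$f_I(n'+j)\leqslant f_I(n)-j.$$
\end{prop}

\begin{proof}
By Lemma \ref{LHT} we have $N\neq mn$, so $n'>n$. Put $i=f_I(n)+1$. Then $H^i_{\mi}(\overline{I^n})\neq0$ and $H^i_{\mi}(\overline{I^N})=0$. By Lemma \ref{L2}, the first map in Lemma \ref{L1} induces zero on $H^i_{\mi}$. Therefore its cokernel $W$ satisfies $H^{i-1}_{\mi}(W)\neq0$, and so $\depth W\leqslant f_I(n)$.

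Applying the depth lemma repeatedly to the exact sequence
$$0\to W\to\big(\overline{I^{n'+1}}\big)^{\oplus b_1}\to\big(\overline{I^{n'+2}}\big)^{\oplus b_2}\to\cdots\to0,$$
we get
$$\depth W\geqslant\min_{j\geqslant1}\{\depth\overline{I^{n'+j}}+j-1\}=\min_{j\geqslant1}\{f_I(n'+j)+j\}.$$
This proves the proposition.
\end{proof}

\begin{defn}\label{DEF}
Let $f$ be a function defined on the integers greater than some $s\geqslant0$, and let $n>s$. Define the {\it levels} $\lambda_n(m)$, $m\geqslant n$, by $\lambda_n(n)=f(n)$ and
$$\lambda_n(m)=\begin{cases}\lambda_n(m-1)&\text{ if } f(m)\leqslant\lambda_n(m-1),\\ \lambda_n(m-1)-1&\text{ if } f(m)>\lambda_n(m-1).\end{cases}$$
In the second case we call $m$ a {\it gap} of $n$.
\end{defn}

\begin{lem}\label{L3}
Let $f$ be admissible with limit $c$. Then:
\begin{enumerate}
\item $f(n)\geqslant c$ for all $n$, and $f(n)=c$ implies $f(n+1)=c$.
\item $\lambda_n(m)\geqslant c$ for all $m\geqslant n$. Thus $n$ has at most $f(n)-c$ gaps.
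\end{enumerate}
\end{lem}

\begin{proof}
(1) If $f(n)$ is the least value of $f$, then only $j=0$ is possible in (\ref{ADM}), so $f(n+1)=f(n)$. Hence the least value is $c$.

(2) Let $\theta(m)=\min_{j\geqslant0}\{f(m+j)+j\}$. Then $\theta(m)\geqslant c$, and (\ref{ADM}) says that $\theta(m+1)\leqslant f(m)$. We show by induction on $m$ that $\theta(m+1)\leqslant\lambda_n(m)$. If $m=n$ or $m$ is not a gap, then $\theta(m+1)\leqslant f(m)\leqslant\lambda_n(m)$. If $m$ is a gap, then
$$\min\{f(m),\theta(m+1)+1\}=\theta(m)\leqslant\lambda_n(m-1)<f(m),$$
so $\theta(m+1)\leqslant\lambda_n(m-1)-1=\lambda_n(m)$.
\end{proof}

\begin{cor}\label{C1}
The function $f_I$ is admissible. Consequently,
$$\overline{\dstab}(I)=\min\{n\geqslant1\mid f_I(n)=r-\ell(I)\},$$
and for each $n$ there are at most $\delta_I(n)$ integers $N>n$ with $f_I(N)>f_I(n)$.
\end{cor}

\begin{proof}
If $f_I(n+1)\leqslant f_I(n)$, take $j=0$ in (\ref{ADM}). Otherwise apply Proposition \ref{P1} with $m=1$ and $N=n'=n+1$. The other assertions follow from Lemma \ref{L3}, since every $N>n$ with $f_I(N)>f_I(n)$ is a gap of $n$.
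\end{proof}

We come to the main result of this section.

\begin{thm}\label{T1}
Let $n\geqslant1$ and $\delta=\delta_I(n)$. Then
$$f_I(N)\leqslant f_I(n)\ \text{ for all } N\geqslant\max\{(\delta+1)n,\ \delta(2\delta+1)\}.$$
In particular, if $n\geqslant2\delta$, the inequality holds for all $N\geqslant(\delta+1)n$.
\end{thm}

\begin{proof}
We prove the following claim by induction on $m\geqslant1$: if $\delta_I(n)\leqslant m-1$ and $N\geqslant\max\{mn,(m-1)(2m-1)\}$, then $f_I(N)\leqslant f_I(n)$. The theorem is the case $m=\delta+1$.

Suppose that $f_I(N)>f_I(n)$. By Proposition \ref{P1} there is $j\geqslant1$ such that $n_1=\lceil N/m\rceil+j$ satisfies $f_I(n_1)\leqslant f_I(n)-j$. Then $0\leqslant\delta_I(n_1)\leqslant m-j-1$, so $j\leqslant m-1$. For $m=1$ this is already a contradiction. For $m\geqslant2$, the bound $n_1\leqslant(N+m-1)/m+j$ gives
\begin{align*}
N-(m-j)n_1&\geqslant\frac{jN}{m}-(m-j)\Big(j+\frac{m-1}{m}\Big)\\
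&\geqslant\frac jm\big(N-(m-1)(2m-1)\big)\geqslant0.
\end{align*}
So the induction hypothesis applies to $m-j$ and $n_1$. It yields $f_I(N)\leqslant f_I(n_1)<f_I(n)$, a contradiction.
\end{proof}

\section{Normal ideals from toric varieties}

For a nonempty polytope $C\subseteq\R^r_+$, let $J(C)$ be the ideal generated by the monomials $\x^a$ with $a\in C+\R^r_+$. We first compute its local cohomology in nonnegative degrees.

\begin{lem}\label{L4}
Assume that $C$ lies in a hyperplane $\langle p,w\rangle=D$, where $D$ and all entries of $w$ are positive. Let $a\in\N^r$ and $x=D-\langle a,w\rangle$.
\begin{enumerate}
\item If $x\leqslant0$, then $H^i_{\mi}(R/J(C))_a=0$ for all $i$.
\item If $x>0$, then $\dim_KH^i_{\mi}(R/J(C))_a=\dim_K\Ht_{i-1}(T_a\setminus C)$, where $T_a$ is the simplex $\{p\in\R^r\mid p\geqslant a,\ \langle p,w\rangle=D\}$.
\end{enumerate}
\end{lem}

\begin{proof}
Consider the polyhedron $\Omega=\{y\in\R^r_+\mid h_C(y)-\langle a,y\rangle\geqslant1\}$, and let $\partial$ be the boundary of $\R^r_+$. A set $S$ belongs to $\Delta=\Delta_a(J(C))$ if and only if no $p\in C$ satisfies $p_j\leqslant a_j$ for all $j\notin S$. By the separation theorem, this holds if and only if some $y\in\Omega$ has $y_j=0$ for all $j\in S$. If $\Omega$ is empty, then $\Delta$ is void. Otherwise $\Delta$ is the nerve of the polyhedra $\Omega\cap\{y_j=0\}$, so $\Delta\simeq\Omega\cap\partial$ by the nerve theorem \cite{Bj}. Note that replacing $y$ by $y+tw$ adds $tx$ to $h_C(y)-\langle a,y\rangle$.

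(1) The map $y\mapsto y-(\min_jy_j/w_j)\,w$ is a retraction of the convex set $\Omega$ onto $\Omega\cap\partial$. So $\Delta$ is void or contractible, and we apply Lemma \ref{LTa}.

(2) Here $\Omega$ contains a multiple of $w$, so it is not empty. For $y\in\partial$ we have $h_{T_a}(y)=\langle a,y\rangle$, so rescaling gives $\Omega\cap\partial\simeq U(T_a,C)\cap\partial$. The set $U(T_a,C)$ is a union of lines parallel to $w$, and each such line meets $\partial$ exactly once. Therefore $\Delta\simeq U(T_a,C)\simeq T_a\setminus C$ by Lemma \ref{LTop}, and we apply Lemma \ref{LTa} again.
\end{proof}

\begin{thm}\label{T2}
Let $Y$ be a smooth projective toric variety of dimension $d\geqslant1$. Let $L=\Lambda L_0$, where $L_0$ is an ample divisor and $\Lambda\geqslant d$ is an integer, and let $M$ be an ample $\Q$-divisor. Define
$$g(n)=\min\{i\mid H^i(Y,\fl{nL-xM})\neq0\text{ for some integer }x\geqslant1\}.$$
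Then there is a normal monomial ideal $I$ with $\depth R/I^n=g(n)$ for all $n\geqslant1$. The limit of this function is $0$.
\end{thm}

\begin{proof}
Put $F=P_L$ and $\Pi=P_M$. By Lemma \ref{LTor}, $g(n)$ is the least $i$ such that
\begin{equation}\label{WIT}
\Ht_{i-1}\big((x\Pi+u)\setminus nF\big)\neq0\ \text{ for some integer } x\geqslant1 \text{ and some } u\in\Z^d.
\end{equation}
For $x\gg0$, a lattice translate of $x\Pi$ contains $nF$ in its interior, so $g(n)\leqslant d$. For $n\gg0$, the polytope $nF$ contains a lattice translate of $\Pi$, so there is $n^*$ with $g(n)=0$ for all $n\geqslant n^*$. For each $n\leqslant n^*$ choose a pair $(\xi_n,u_n)$ satisfying (\ref{WIT}) with $i=g(n)$, and let $b$ be the largest $\xi_n$.

Let $\Gamma\subseteq\R^{d+1}$ be the cone over $\Pi\times\{1\}$. Choose a list $v_1,\ldots,v_r$ of nonzero lattice vectors generating the cone $\Gamma$, such that $v_1,\ldots,v_{d+1}$ is a basis of $\Z^{d+1}$ and every vector of the list occurs in it at least $d$ times. Let $\pi\colon\R^r\to\R^{d+1}$ send the $j$-th unit vector to $v_j$, and let $w_j>0$ be the last coordinate of $v_j$. For a large integer $t$, put $c=t(v_1+\cdots+v_{d+1})$ and $\widehat F=c+F\times\{0\}$. Define
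$$C'=\{p\in\R^r_+\mid\pi(p)\in\widehat F\},\qquad C=\{p\in C'\mid p_j\leqslant b\text{ for } j>d+1\}.$$
Both polytopes lie in the hyperplane $\langle p,w\rangle=D$, where $D$ is the last coordinate of $c$. We show that $I=J(C)$ has the required properties.

\medskip

{\it Claim $1$}: $I^n=\overline{I^n}=J(nC)$ for all $n\geqslant1$.

The map $p\mapsto(\pi(p),p_{d+2},\ldots,p_r)$ is an automorphism of $\Z^r$. It sends $C$ onto $\widehat F\times[0,b]^{r-d-1}$, because for large $t$ the conditions $p_1,\ldots,p_{d+1}\geqslant0$ follow from the others. Hence $C$ is a lattice polytope, $NP(I)=C+\R^r_+$, and $\overline{I^n}=J(nC)$.

Let $n\geqslant2$. By Carath\'eodory's theorem, a point of $nF$ is a nonnegative combination of $d+1$ vertices of $P_{L_0}$ whose coefficients add up to $n\Lambda$. The integer parts of the coefficients add up to at least $n\Lambda-d\geqslant\Lambda$. So the point is the sum of a lattice point of $F$ and a point of $(n-1)F$. The interval $[0,b]$ has the same property, and therefore $nC=(C\cap\Z^r)+(n-1)C$. It follows that $J(nC)=I\cdot J((n-1)C)$, which proves the claim.

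\medskip

{\it Claim $2$}: Let $a\in\N^r$ and write $\pi(a)=nc+(u,-x)$, so that $x=nD-\langle a,w\rangle$. Assume that $x\geqslant1$, and let $T_a=\{p\geqslant a\mid\langle p,w\rangle=nD\}$. Then $T_a\setminus nC'\simeq(x\Pi+u)\setminus nF$.

Since the $v_j$ generate $\Gamma$, we have $\pi(T_a)=nc+(x\Pi+u)\times\{0\}$. Since $T_a\subseteq\R^r_+$, a point of $T_a$ lies in $nC'$ exactly when its image lies in $n\widehat F$. Now use Lemma \ref{LTop}(2).

\medskip

{\it Claim $3$}: $\depth R/I^n\geqslant g(n)$.

Let $J=J(nC')$. The ideal $J(nC)$ is generated by the monomials $\x^a\in J$ with $a_j\leqslant nb$ for $j>d+1$. By Lemma \ref{LRes}, it is enough to show that $H^i_{\mi}(R/J)_a=0$ for all $i<g(n)$ and all $a\in\Z^r$. For $a\in\N^r$ this follows from Lemma \ref{L4}, Claim 2 and (\ref{WIT}).

Assume that $G_a\neq\emptyset$. A set $S\subseteq[r]\setminus G_a$ is a nonface of $\Delta_a(J)$ exactly when some $p\in nC'$ has $p_l\leqslant a_l$ for all $l\notin S\cup G_a$. Suppose that $v_j=v_k$ for some $j\in G_a$ and $k\notin G_a$. We may replace $(p_j,p_k)$ by $(p_j+p_k,0)$ without leaving $nC'$. So $S$ is a nonface whenever $S\cup\{k\}$ is. Thus $\Delta_a(J)$ is void or a cone, and there is no cohomology in degree $a$. If there are no such $j$ and $k$, then $|G_a|\geqslant d\geqslant g(n)$, and Lemma \ref{LTa} gives the vanishing for all $i<|G_a|$. The claim follows.

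\medskip

Finally, let $n\leqslant n^*$. Define $a\in\Z^r$ by $\pi(a)=nc+(u_n,-\xi_n)$ and $a_j=0$ for $j>d+1$. As $t$ is large, $a\in\N^r$. Every $p\in T_a$ has $p_j\leqslant\xi_n\leqslant b$ for $j>d+1$, so $T_a\setminus nC=T_a\setminus nC'$. By Lemma \ref{L4} and Claim 2, $H^{g(n)}_{\mi}(R/I^n)_a\neq0$. Hence $\depth R/I^n=g(n)$ for $n\leqslant n^*$. For $n>n^*$ both sides vanish, by Corollary \ref{C1} and the choice of $n^*$.
\end{proof}

\section{Classification of depth functions}

To realize an admissible function we superpose the cohomology of several line bundles on products of projective lines. One of them lives on $B=(\PP^1)^d$, and the others live on disjoint exceptional divisors over $B$.

\begin{lem}\label{L5}
Let $d\geqslant2$ and $k,q\geqslant1$. There is a smooth projective toric variety $Y$ with a toric birational morphism $\psi\colon Y\to B$, which is an isomorphism over the complement of one fixed point, such that:
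\begin{enumerate}
\item There are disjoint exceptional prime divisors $E_1,\ldots,E_k$, each isomorphic to $(\PP^1)^{d-1}$, and $E_i|_{E_i}$ has degree $(-q,\ldots,-q)$.
\item Any line bundles on $E_1,\ldots,E_k$ are the restrictions of one exceptional divisor.
\item There is an exceptional divisor $H$ which is trivial on each $E_i$, has a negative coefficient along every exceptional prime divisor, and has the following property. If a $\Q$-divisor $A$ is ample on each $E_i$, then $A+tH$ is $\psi$-ample for $t\gg0$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $e_1,\ldots,e_d$ be the standard basis, and let $\sigma$ be the cone generated by $e_l$ and $qe_d-e_l$ for $1\leqslant l<d$. A proper face of $\sigma$ contains at most one vector from each of these pairs, so it is smooth. The star subdivision of $\sigma$ at $e_d$ is smooth. Its exceptional divisor is $(\PP^1)^{d-1}$, with normal bundle of degree $(-q,\ldots,-q)$.

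Let $\tau=\R^d_+$, which is a cone of the fan of $B$. By blowing up fixed points we obtain a smooth projective fan with $k$ distinct maximal cones $\tau_1,\ldots,\tau_k\subseteq\tau$. Let $p_1,\ldots,p_k$ be the corresponding vertices of the polytope of an ample divisor. The interior of the dual of $\sigma$ contains a lattice basis. Hence some lattice automorphism carries $\sigma$ to a cone $\sigma_i$ with $\sigma_i\setminus\{0\}$ in the interior of $\tau_i$. For integers $\beta'\gg\beta\gg0$, let
$$P=\{p\in[-\beta,\beta']^d\mid\langle p-p_i,y\rangle\geqslant0\text{ for all } i \text{ and all } y\in\sigma_i\}.$$
We have $\langle p_j-p_i,y\rangle>0$ for $j\neq i$ and $0\neq y\in\sigma_i$. So $p_i$ is a vertex of $P$ with normal cone $\sigma_i$. The nonzero vectors of $\sigma_i$ have positive entries, so these inequalities cut the cube only near its vertex $(-\beta,\ldots,-\beta)$. Thus the normal fan of $P$ contains $\sigma_1,\ldots,\sigma_k$ and all orthants other than $\tau$.

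Resolve all singular cones other than the $\sigma_i$, by star subdivisions at points in the relative interiors of such cones. This changes neither the $\sigma_i$ nor the orthants other than $\tau$, and gives a projective toric variety $Y_0$ over $B$. Then subdivide each $\sigma_i$ as in the first paragraph. We get a smooth projective variety $Y$ and a morphism $\varphi\colon Y\to Y_0$, which contracts divisors $E_1,\ldots,E_k$ to distinct points and is an isomorphism elsewhere. This proves (1).

The divisors of the rays of $\sigma_i$ are exceptional over $B$. Their restrictions generate the Picard group of $E_i$, and they do not meet $E_j$ for $j\neq i$. This proves (2).

Take an ample Cartier divisor on $Y_0$, and subtract a pullback from $B$ so that it becomes exceptional. Let $H$ be the pullback of the result to $Y$. The support function of $H$ is concave on $\tau$, vanishes on the boundary of $\tau$, and is not identically zero on $\tau$. So it is positive in the interior of $\tau$, which means that all exceptional coefficients of $H$ are negative. Finally, a $\Q$-divisor $A$ which is ample on each $E_i$ is $\varphi$-ample. Since $H$ is the pullback of a divisor on $Y_0$ that is ample over $B$, the divisor $A+tH$ is $\psi$-ample for $t\gg0$.
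\end{proof}

For an integer vector $z$ and an integer $m$, put $\kappa(z,m)=\infty$ if $m$ is an entry of $z$. Otherwise let $\kappa(z,m)$ be the number of entries of $z$ greater than $m$, counted with repetition. For any integer $\gamma\geqslant1$, the line bundle of degree $(\gamma(m-z_l)-1)_l$ on a product of projective lines satisfies
\begin{equation}\label{KUN}
H^i\neq0\ \text{ if and only if }\ i=\kappa(z,m).
\end{equation}

\begin{lem}\label{L6}
Let $f$ be an admissible function on the integers greater than $s$, with limit $0$. Let $\nu$ be its first zero and let $d=\max f+2$. There are a vector $z^0\in\Z^d$ with entries in $[s,\nu-1]$, and vectors $z^n\in\Z^{d-1}$ with entries in $[s,\nu]$ for $s<n<\nu$, such that for every $m$ with $s<m<\nu$:
\begin{enumerate}
\item $\kappa(z^0,m)\geqslant f(m)$, and $1+\kappa(z^n,m)\geqslant f(m)$ for all $s<n<\nu$.
\item Either $\kappa(z^0,m)=f(m)$, or $\kappa(z^0,m)\geqslant d$ and $1+\kappa(z^m,m)=f(m)$.
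\end{enumerate}
\end{lem}

\begin{proof}
Let $s<n<\nu$. By Lemma \ref{L3}, $n$ has at most $f(n)$ gaps, and they are smaller than $\nu$. Call $n$ {\it tight} if it has exactly $f(n)$ gaps, that is, if $\lambda_n(\nu)=0$.

If $n$ is tight, put $z^n=(\nu,\ldots,\nu)$. Otherwise let $z^n$ consist of the gaps of $n$, of $d-f(n)$ copies of $n-1$, and of as many copies of $\nu$ as are needed to have $d-1$ entries. In the second case, if $m$ is not an entry of $z^n$, then $1+\kappa(z^n,m)$ equals $d$ for $m<n$, and it equals $\lambda_n(m)\geqslant f(m)$ for $m\geqslant n$. So the second part of (1) holds, and $1+\kappa(z^m,m)=f(m)$ whenever $m$ is not tight.

If no integer is tight, then $z^0=(\nu-1,\ldots,\nu-1)$ works. Otherwise let $n_0$ be the least tight integer, and let $z^0$ consist of the gaps of $n_0$ and of $d-f(n_0)$ copies of $n_0-1$. Observe that an inequality $\lambda_n(m)>\lambda_{n'}(m)$ persists when $m$ increases, because every later gap of $n$ is then a gap of $n'$. We distinguish two cases.

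\medskip

{\it Case $1$}: $m<n_0$, or $m$ is a gap of $n_0$. Then $\kappa(z^0,m)\geqslant d$, and it suffices to see that $m$ is not tight. For $m<n_0$ this is the choice of $n_0$. For a gap $m$ we have $\lambda_m(m)=f(m)>\lambda_{n_0}(m)$, so $\lambda_m(\nu)>\lambda_{n_0}(\nu)=0$.

\medskip

{\it Case $2$}: $m\geqslant n_0$ is not a gap of $n_0$. Then $\kappa(z^0,m)=\lambda_{n_0}(m)\geqslant f(m)$. A strict inequality would give $\lambda_m(\nu)<\lambda_{n_0}(\nu)=0$, contrary to Lemma \ref{L3}. So $\kappa(z^0,m)=f(m)$.
\end{proof}

We can now prove the classification.

\begin{thm}\label{T3}
Let $s\geqslant1$ and let $f\colon\{s+1,s+2,\ldots\}\to\N$ be constant for $n\geqslant 2s$. The following conditions are equivalent:
\begin{enumerate}
\item $f$ is admissible.
\item There is a monomial ideal $I$ with $f_I(n)=f(n)$ for all $n>s$.
\item There is a normal monomial ideal $I$ with $\depth R/I^n=f(n)$ for all $n>s$.
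\end{enumerate}
\end{thm}

\begin{proof}
Clearly (3) implies (2), and (2) implies (1) by Corollary \ref{C1}. Assume (1). Adding a variable to $R$ raises all depths by one, so by Lemma \ref{L3} we may assume that the limit of $f$ is $0$. Its first zero $\nu$ satisfies $\nu\leqslant2s$. If $\nu=s+1$, take $I=\mi$. Assume that $\nu>s+1$.

Take $d$, $z^0$ and $z^n$ from Lemma \ref{L6}. Take $\psi\colon Y\to B$ and $H$ from Lemma \ref{L5}, with $q=d\nu$ and with one divisor $E_n$ for each $s<n<\nu$. Let $E=\sum_nE_n$. Choose exceptional divisors $L'$ and $M'$ whose restrictions to $E_n$ have degrees $(1,\ldots,1)$ and $(dz^n_l+1)_l$, respectively. Put
$$L_1=d(L'+H),\qquad M_1=M'+\frac1{2q}E+d\nu H.$$
Consider the four divisors
\begin{equation}\label{FOUR}
L_1,\qquad M_1,\qquad 2M_1-(\nu-1)L_1,\qquad M_1-(\nu-1)L_1-E.
\end{equation}
On the $l$-th factor of $E_n$ their degrees are
$$d,\qquad dz^n_l+\tfrac12,\qquad d(2z^n_l-\nu+1)+1,\qquad dz^n_l+d+\tfrac12.$$
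These are positive because $2z^n_l\geqslant2s\geqslant\nu$. Moreover, $H$ occurs in each of the four divisors with a positive coefficient. After replacing $H$ by a large multiple, we may therefore assume that the divisors (\ref{FOUR}) are $\psi$-ample, and that
$$Z_m=\fl{mL_1-M_1}=dmL'-M'-E-d(\nu-m)H$$
is effective for $s<m<\nu$.

Let $D_l$ be the pullback to $B$ of a fixed point of the $l$-th factor. For a large multiple $\gamma$ of $d$, put
$$L=L_1+\psi^*\sum_{l=1}^d\gamma D_l,\qquad M=M_1+\psi^*\sum_{l=1}^d(\gamma z^0_l+1)D_l.$$
Since $s\leqslant z_l^0\leqslant\nu-1$, the coefficient of $\psi^*D_l$ in each of $L$, $M$, $2M-(\nu-1)L$ and $\nu L-M$ is at least $\gamma-1$. So for large $\gamma$ the first three divisors are ample, and $\fl{\nu L-M}$ has a nonzero section. Also $L$ is $d$ times an ample divisor. By Theorem \ref{T2}, it remains to prove that the function $g$ of $(Y,L,M)$ agrees with $f$ at every $m>s$.

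For $m\geqslant\nu$ the divisor $\fl{mL-M}$ has a nonzero section, so $g(m)=0=f(m)$. Fix $m$ with $s<m<\nu$. For $x\geqslant2$ the divisor
$$xM-mL=\big(2M-(\nu-1)L\big)+(x-2)M+(\nu-1-m)L$$
is ample, so $\fl{mL-xM}$ has no cohomology below degree $d$ by Lemma \ref{LTor}. As $f(m)\leqslant d-2$, it suffices to treat $x=1$. We have
$$\fl{mL-M}=\psi^*G+Z_m,\quad\text{ where } G=\sum_{l=1}^d\big(\gamma(m-z^0_l)-1\big)D_l.$$

The sheaf $\mathcal Q=\OO_Y(Z_m)/\OO_Y$ is supported over one point of $B$. So for every divisor $G'$ on $B$ there is an exact sequence
\begin{equation}\label{SEQ}
0\to\OO_Y(\psi^*G')\to\OO_Y(\psi^*G'+Z_m)\to\mathcal Q\to0.
\end{equation}
Moreover $H^i(Y,\psi^*G')=H^i(B,G')$, because $\psi$ is a proper birational toric morphism \cite[Theorem 9.2.5]{CLS}.

\medskip

{\it Claim}: For $i\leqslant d-2$, we have $H^i(Y,\mathcal Q)\neq0$ if and only if $i=1+\kappa(z^n,m)$ for some $s<n<\nu$.

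By (\ref{FOUR}), the divisor $M_1-mL_1-E$ is $\psi$-ample. Choose $G'$ such that both $-G'$ and $A=M_1-mL_1-E-\psi^*G'$ are ample, and put $W=\psi^*G'+Z_m$. Then $W+E=\fl{-A}$. By Lemma \ref{LTor}, neither $G'$ nor $W+E$ has cohomology below degree $d$. From (\ref{SEQ}) and the sequence
$$0\to\OO_Y(W)\to\OO_Y(W+E)\to\bigoplus_n\OO_{E_n}(W+E)\to0,$$
we obtain, for $i\leqslant d-2$,
$$H^i(Y,\mathcal Q)\cong H^i(Y,W)\cong\bigoplus_nH^{i-1}\big(E_n,\OO_{E_n}(W+E)\big).$$
The restriction of $W+E$ to $E_n$ is that of $dmL'-M'$, which has degree $(d(m-z^n_l)-1)_l$. So the claim follows from (\ref{KUN}).

\medskip

Now put $c=f(m)$ and use (\ref{SEQ}) with $G'=G$. By (\ref{KUN}), the claim and Lemma \ref{L6}(1), we have $H^i(B,G)=H^i(Y,\mathcal Q)=0$ for $i<c$. Hence $H^i(Y,\fl{mL-M})=0$ for $i<c$, and the sequence
$$0\to H^c(B,G)\to H^c(Y,\fl{mL-M})\to H^c(Y,\mathcal Q)\to H^{c+1}(B,G)$$
is exact. By Lemma \ref{L6}(2), either $H^c(B,G)\neq0$, or $H^c(Y,\mathcal Q)\neq0$ and $H^{c+1}(B,G)=0$. In both cases $H^c(Y,\fl{mL-M})\neq0$. Thus $g(m)=f(m)$, as required.
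\end{proof}

The bound $2s$ in Theorem \ref{T3} cannot be replaced by $2s+3$.

\begin{exm}
Let $f(n)=1$ for $s<n<2s+2$, let $f(2s+2)=2$, and let $f(n)=0$ for $n\geqslant2s+3$. This function is admissible. But $f(2s+2)>f(s+1)$, so by Lemma \ref{LHT} it is not the restriction of any $f_I$.
\end{exm}

\section{Products of projective lines}

We finish by showing that, for $n\geqslant2\delta$, no exponent can be added to those given by Lemma \ref{LHT} and Theorem \ref{T1}. The construction itself works for every $n$.

\begin{thm}\label{T4}
Let $\delta\geqslant0$ and $n,N,h\geqslant1$ be integers such that $N<(\delta+1)n$ and $n$ does not divide $N$. Then there is a normal monomial ideal $I$ with
$$\delta_I(n)=f_I(n)=\delta\quad\text{ and }\quad f_I(N)=\delta+h.$$
\end{thm}

\begin{proof}
Let $k=\fl{N/n}$, so that $k\leqslant\delta$ and $kn<N$. Let $d=\delta+h$, $\Lambda=d+1$ and $Y=(\PP^1)^d$. With $D_l$ as in Section 4, put $L=\Lambda\sum_lD_l$ and $M=\sum_l\mu_lD_l$, where
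$$\mu_l=\begin{cases}(\Lambda N+1)/l&\text{ if } 1\leqslant l\leqslant k,\\ \Lambda(n+1)&\text{ if } k<l\leqslant\delta,\\ \Lambda n&\text{ if } \delta<l\leqslant d.\end{cases}$$
For $l\leqslant k$ we have $N\geqslant ln+1$, so $\mu_l\geqslant\Lambda n+(\Lambda+1)/l$. Hence $\mu_l>\Lambda n+1$ for all $l\leqslant\delta$. Let $I$ be the ideal given by Theorem \ref{T2}. Its depth function has limit $0$.

The divisor $\fl{nL-M}$ has degree at most $-2$ on the first $\delta$ factors and degree $0$ on the others. So its cohomology is nonzero exactly in degree $\delta$. For $x\geqslant2$, all degrees of $\fl{nL-xM}$ are at most $-\Lambda\leqslant-2$, and its cohomology lies in degree $d$. Therefore $f_I(n)=\delta$.

For $1\leqslant x\leqslant k$, the divisor $\fl{NL-xM}$ has degree $-1$ on the $x$-th factor, so it has no cohomology. For $x>k$, all its degrees are at most $\Lambda(N-xn)\leqslant-2$, so its cohomology is nonzero exactly in degree $d$. Therefore $f_I(N)=d=\delta+h$.
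\end{proof}

\begin{exm}
Take $\delta=h=1$, $n=2$ and $N=3$. Then $L$ and $M$ have degrees $(3,3)$ and $(10,6)$ on $\PP^1\times\PP^1$, and we get a normal monomial ideal whose depth function is
$$2,\ 1,\ 2,\ 0,\ 0,\ \ldots$$
\end{exm}

\end{document}
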